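\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\indic}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Friedgut--Regev Removal Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedgut and Regev proved that in the powers of a fixed connected non-bipartite graph, a set of vertices spanning a $\delta$ fraction of the edges becomes independent after an $\eps$ fraction of the vertices is deleted. Their proof rests on the invariance principle, and $1/\delta$ is a tower of height $O(\log(1/\eps))$. We give a short, self-contained proof of their theorem in its full generality, with $1/\delta=\exp(\exp(O(\eps^{-2})))$. It uses no invariance principle, hypercontractivity or junta theorem. The independent set is a level set of a function obtained by applying one explicit operator to each coordinate in turn.
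\end{abstract}

\section{Introduction}

A removal lemma says that an object containing few copies of a forbidden configuration is close to one containing none. The prototype is the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}. Friedgut and Regev \cite{FR} found a lemma of this kind in which the object is a set of vertices in a product graph and the forbidden configuration is a single edge. Take for instance the graph on $\{0,1,2\}^n$ that joins two strings when they disagree everywhere. If a set spans at most a $\delta$ fraction of the edges, then deleting at most $\eps 3^n$ of its vertices makes it independent, where $\delta>0$ depends on $\eps$ but not on $n$. Their main theorem \cite[Theorem~3.1]{FR} establishes this for $[0,1]$-valued functions on the powers of any finite, reversible, irreducible, aperiodic Markov chain.

Their proof passes to a ``matching-like'' function and then repeatedly refines a partition, tracking an entropy as in Fox's proof of the graph removal lemma \cite{Fox}. Each refinement calls on the junta theorem of Dinur, Friedgut and Regev \cite{DFR}, which depends, through \cite{DMR}, on the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}.

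In this paper we prove the same theorem (Theorem~\ref{thm:main}) without any of these ingredients. The only background needed is Parseval's identity and basic facts about finite Markov chains. Since no partition is refined, the tower in the bound is replaced by a double exponential.

\paragraph{Juntas and Kneser graphs.}
Friedgut and Regev combine their main theorem with \cite{DFR} to show that sparse sets are nearly contained in independent juntas, both in product graphs and in Kneser graphs \cite[Corollary~3.2 and Theorem~7.2]{FR}. We do not reprove these applications, which still rely on \cite{DFR}. Their parameters are polynomial in the $\delta$ of the main theorem, so they too become doubly exponential.

\paragraph{Related work.}
Lifshitz \cite{Lif} reproved the removal lemma for Kneser graphs and extended it to other forbidden hypergraphs, using a regularity lemma and the invariance principle. H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM} obtained triply exponential bounds for the related problem of same-set hitting, again through the invariance principle.

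Our argument borrows several familiar ideas. Random restrictions and pigeonholing over scales are standard in the analysis of Boolean functions; see \cite{OD} for background, and \cite{BKM} for random restrictions used to make a function pseudorandom. Repairing a function one coordinate at a time, and charging each repair to that coordinate, is the strategy of Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky \cite{GGLRS} in monotonicity testing. Bounding $\ip{f,Ag}$ from below by tensorizing a one-dimensional inequality is the method of reverse hypercontractivity \cite{MOS}. To our knowledge, the operator of Section~\ref{sec:operator} and its use for removal are new.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} states the theorem and outlines the proof. Section~\ref{sec:reduce} reduces the theorem to functions of bounded total influence. Section~\ref{sec:tensor} derives that case from a lemma about one coordinate, which is proved in Section~\ref{sec:operator}.

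\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{FR}. Let $A$ be the transition matrix of a reversible, irreducible, aperiodic Markov chain on a finite set $V$, with stationary measure $\mu$. Constants may depend on $A$, and logarithms are natural.

The weights $\mu(a)A(a,b)$ form a symmetric probability distribution on $V\times V$ whose marginals are both $\mu$. A pair of positive weight is an \emph{edge} (loops are allowed), and a \emph{random edge} is a sample from this distribution. Let $w_{\min}$ be the least weight of an edge. On $V^n$ we use the product measure and the product chain, still written $\mu$ and $A$. Thus a random edge $(X,Y)$ of $V^n$ consists of $n$ independent random edges $(X_i,Y_i)$ of $V$, and
\[
\ip{f,Ag}=\E[f(X)g(Y)].
\]
A set $U\subseteq V^n$ is \emph{independent} if no edge has both ends in $U$. A function $g:V^n\to[0,1]$ is \emph{$\eps$-far from independent} if $\E[\indic_{\overline U}\,g]>\eps$ for every independent $U$. We regard $V^0$ as a single point with a loop.

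Irreducibility and aperiodicity have two standard consequences. First, $A^2$ is irreducible. So any state of $V$ can be reached from any other in at most $|V|$ moves, each move going between two states that have a common neighbor. Second, $A$ has an orthonormal eigenbasis $\chi_0\equiv1,\chi_1,\dots,\chi_{|V|-1}$ in which all eigenvalues but the first have absolute value at most some $\lambda\in(0,1)$. We put $\theta:=1-\lambda$.

\paragraph{Total influence.}
For $\alpha\in\{0,\dots,|V|-1\}^n$, let $\chi_\alpha(x)=\prod_i\chi_{\alpha_i}(x_i)$, and let $|\alpha|$ be the number of nonzero entries of $\alpha$. The $\chi_\alpha$ form an orthonormal eigenbasis on $V^n$, with eigenvalues satisfying $|\lambda_\alpha|\le\lambda^{|\alpha|}$. The \emph{total influence} of $f=\sum_\alpha\hat f(\alpha)\chi_\alpha$ is
\[
I(f):=\sum_{i=1}^n\E[\Var_i f]
=\frac12\sum_{i=1}^n\E\big[(f(x)-f(x^{(i)}))^2\big]
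=\sum_\alpha|\alpha|\,\hat f(\alpha)^2 .
\]
Here $\Var_i$ is the variance in the $i$th coordinate, and $x^{(i)}$ is $x$ with that coordinate resampled from $\mu$.

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ there is a $\delta>0$ such that, for all $n$, every $g:V^n\to[0,1]$ that is $\eps$-far from independent satisfies $\ip{g,Ag}>\delta$. One can take $\delta=\exp(-\exp(C/\eps^2))$, where $C$ depends only on $A$.
\end{theorem}

This contains \cite[Theorem~3.1]{FR}, which is the same statement with $1/\delta$ a tower of height $O(\log(1/\eps))$.

\subsection{Sketch of the proof}

Suppose that $\ip{g,Ag}\le\delta$. By averaging out a suitable random set of coordinates, we first replace $g$ by a function $h$ whose total influence is bounded in terms of $\eps$, and which still satisfies $\ip{h,Ah}\le\delta$.

Now let $u\approx\log h$. We know that $e^{u(x)+u(y)}$ is tiny \emph{on average} over the edges. If it were tiny on \emph{every} edge, the points where $u$ is not very negative would form an independent set. We therefore modify $u$, one coordinate at a time, so as to turn the average bound into a pointwise one. With respect to the weight $h^2$, the $i$th modification lowers the mean of $u$ by at most a constant times the influence of coordinate $i$ on $h$. The total loss is thus bounded independently of $\delta$, and Markov's inequality shows that the independent set captures almost all of $h$.

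\section{Reducing to functions of bounded influence}\label{sec:reduce}

\begin{lemma}\label{lem:smooth}
For every $g:V^n\to[0,1]$ and every integer $K\ge1$, there are $J\subseteq[n]$ and $h:V^J\to[0,1]$ such that
\begin{enumerate}
\item $\ip{h,Ah}\le\ip{g,Ag}$,
\item $\E_{x\in V^J}\big|\E[g(x,\cdot)]-h(x)\big|\le\sqrt{2/K}$, and
\item $I(h)\le4\theta^{-K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $R\subseteq[n]$, to be chosen below, let $J=[n]\setminus R$ and expand $g$ in the coordinates of $R$:
\[
g(x,z)=\sum_\beta g_\beta(x)\chi_\beta(z)\qquad(x\in V^J,\ z\in V^R).
\]
In particular $g_0(x)=\E[g(x,\cdot)]$. Define
\[
\sigma(x):=\Big(\sum_{\beta\ne0}\lambda^{|\beta|}g_\beta(x)^2\Big)^{1/2},
\qquad h:=\max(g_0-\sigma,0).
\]

Item 1 holds for every $R$. Indeed, by Cauchy--Schwarz,
\[
\ip{g(x,\cdot),Ag(y,\cdot)}=\sum_\beta\lambda_\beta\, g_\beta(x)g_\beta(y)\ge g_0(x)g_0(y)-\sigma(x)\sigma(y).
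\]
If $h(x)$ and $h(y)$ are positive, then $g_0=h+\sigma$ at both points, so the right side is at least $h(x)h(y)$. Otherwise $h(x)h(y)=0$, while the left side is nonnegative. In both cases $\ip{g(x,\cdot),Ag(y,\cdot)}\ge h(x)h(y)$, and we average over a random edge $(x,y)$ of $V^J$.

For the other two items, note that $|g_0-h|\le\sigma$, and that by the triangle inequality
\[
(h(x)-h(x'))^2\le2\sum_\beta\lambda^{|\beta|}\big(g_\beta(x)-g_\beta(x')\big)^2 .
\]
Hence $I(h)\le2\sum_\beta\lambda^{|\beta|}I(g_\beta)$. Writing $\alpha_R$ for the restriction of $\alpha$ to $R$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\|\sigma\|_2^2=\sum_{\alpha\neq0}\indic_{\alpha_R\ne0}\,\lambda^{|\alpha_R|}\,\hat g(\alpha)^2,
\qquad
\tfrac12I(h)\le\sum_{\alpha\neq0}|\alpha|\,\lambda^{|\alpha_R|}\,\hat g(\alpha)^2 .
\end{equation}

Choose $k\in\{0,\dots,K-1\}$ uniformly, and then put each coordinate into $R$ independently with probability $\theta^k$. Fix $\alpha\ne0$ and let $p_k=(1-\theta^k)^{|\alpha|}$. Given $k$, the probability that $\alpha_R=0$ is $p_k$, and the mean of $\lambda^{|\alpha_R|}$ is $(1-\theta^k+\lambda\theta^k)^{|\alpha|}=p_{k+1}$. Therefore
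\[
\E_R\big[\indic_{\alpha_R\ne0}\,\lambda^{|\alpha_R|}\big]=\frac1K\sum_{k=0}^{K-1}(p_{k+1}-p_k)\le\frac1K,
\qquad
\E_R\big[|\alpha|\,\lambda^{|\alpha_R|}\big]\le|\alpha|\,e^{-\theta^K|\alpha|}\le\theta^{-K}.
\]
Since $\sum_\alpha\hat g(\alpha)^2\le1$, it follows from \eqref{eq:parseval} that $K\|\sigma\|_2^2+\frac12\theta^KI(h)$ has mean at most $2$. Any $R$ for which it is at most $2$ satisfies Items 2 and 3.
\end{proof}

For functions of bounded influence we have the following removal lemma, proved in the next two sections.

\begin{theorem}\label{thm:bounded}
There is a constant $B=B(A)$ with the following property. If $0<\delta<1/2$ and $h:V^n\to[0,1]$ satisfies $\ip{h,Ah}\le\delta$, then some independent set $U\subseteq V^n$ has
\[
\E[\indic_{\overline U}\,h^2]\le\frac{2\,(1+B^2I(h))}{\log(1/(2\delta))}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=\lceil8/\eps^2\rceil$, and define $\delta$ by
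\[
\log(1/(2\delta))=8\eps^{-2}\big(1+4B^2\theta^{-K}\big),
\]
so that $\delta\ge\exp(-\exp(C/\eps^2))$ for a suitable $C$. Suppose that $\ip{g,Ag}\le\delta$, and take $J$ and $h$ from Lemma~\ref{lem:smooth}. Theorem~\ref{thm:bounded} gives an independent set $U\subseteq V^J$ with $\E[\indic_{\overline U}\,h^2]\le\eps^2/4$, and hence $\E[\indic_{\overline U}\,h]\le\eps/2$. The set $U\times V^{[n]\setminus J}$ is independent in $V^n$, and the mass of $g$ outside it is
\[
\E_{x\in V^J}\big[\indic_{\overline U}(x)\E[g(x,\cdot)]\big]\le\E[\indic_{\overline U}\,h]+\sqrt{2/K}\le\eps .
\]
So $g$ is not $\eps$-far from independent.
\end{proof}

\section{The tensorization argument}\label{sec:tensor}

We deduce Theorem~\ref{thm:bounded} from a statement about functions on $V$ alone.

\begin{lemma}\label{lem:operator}
There are a constant $B=B(A)$ and a map $S:\R^V\to\R^V$, with $S0=0$, such that for all $u,v,h:V\to\R$,
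\begin{enumerate}
\item $e^{Su(a)+Sv(b)}\le\ip{e^u,Ae^v}$ for every edge $(a,b)$, and
\item $\E[h^2\,(u-Su)]\le B^2\Var h$.
\end{enumerate}
\end{lemma}

Every state lies on an edge, so Item 1 with $v=0$ gives $Su\le\log\E[e^u]$. In particular, $u\le0$ implies $Su\le0$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $u_0=\log\max(h,\delta)$. Since $e^{u_0(x)+u_0(y)}\le h(x)h(y)+\delta$, we have $\ip{e^{u_0},Ae^{u_0}}\le2\delta$. For $i=1,\dots,n$, obtain $u_i$ from $u_{i-1}$ by applying $S$ in the $i$th coordinate, separately for each setting of the other coordinates. All the $u_i$ are nonpositive. Put
\[
U:=\big\{x:\ u_n(x)>\tfrac12\log(2\delta)\big\}.
\]

Let $(x,y)$ be any edge of $V^n$. By Item 1,
\[
e^{u_i(x)+u_i(y)}\le\E\big[e^{u_{i-1}(x')+u_{i-1}(y')}\big],
\]
where $(x',y')$ is $(x,y)$ with $(x_i,y_i)$ replaced by a random edge of $V$. The pair $(x',y')$ is again an edge, so we can apply this for $i=n,n-1,\dots,1$ in succession. At the end every coordinate has been resampled, and we get
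\[
e^{u_n(x)+u_n(y)}\le\ip{e^{u_0},Ae^{u_0}}\le2\delta .
\]
Thus $U$ is independent.

Applying Item 2 in the $i$th coordinate and averaging over the others gives $\E[h^2(u_{i-1}-u_i)]\le B^2\E[\Var_ih]$. Also $-h^2u_0\le1$ pointwise, because $t^2\log(1/t)\le1$ on $(0,1]$. Summing these bounds,
\[
\E[h^2\,(-u_n)]\le1+B^2I(h).
\]
The function $-u_n$ is nonnegative everywhere and is at least $\frac12\log(1/(2\delta))$ outside $U$. The theorem follows.
\end{proof}

\section{Constructing the operator}\label{sec:operator}

Replacing $u$ by its mean would satisfy Item 1 of Lemma~\ref{lem:operator}, by Jensen's inequality, but it could lower some values of $u$ by an arbitrarily large amount. Instead we move $u$ toward its mean by truncated steps. Item 1 survives with room to spare, and we use that room to add a small positive term, which yields Item 2.

Let $\eta=w_{\min}/(4|V|)\le1/4$ and $B=\eta^{-2}$, and let $\tau(t)=\max(-B,\min(t,B))$ be truncation to $[-B,B]$. Define
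\[
Su(a):=u(a)+\E_{a'\sim\mu}\Big[\tau\big(u(a')-u(a)\big)+\frac{\tau\big(u(a')-u(a)\big)^2}{2B^2}\Big].
\]
Clearly $S0=0$.

\begin{proof}[Proof of Lemma~\ref{lem:operator}, Item 1]
Since $S$ commutes with adding constants, we may assume that $u(a)=v(b)=0$. For a random edge $(X,Y)$ of $V$, let
\[
W=u(X)+v(Y),\qquad Z=\tau(u(X))+\tau(v(Y)).
\]
Maxima and minima of $W$ and $Z$ are taken over the edges. Let $\omega\in[0,1]$ be the largest value taken by $|\tau\circ u|/B$ or $|\tau\circ v|/B$. Then $Su(a)+Sv(b)\le\E Z+\omega^2$, so it suffices to prove
\begin{equation}\label{eq:goal}
\E\big[e^{W-\E Z}\big]\ge e^{\omega^2}.
\end{equation}

Between two states with a common neighbor, each of $\tau\circ u$ and $\tau\circ v$ changes by at most $\max Z-\min Z$. Both functions vanish somewhere, and any state is at most $|V|$ such moves from any other. Hence $B\omega\le|V|(\max Z-\min Z)$. Since $Z$ takes its minimum with probability at least $w_{\min}$,
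\begin{equation}\label{eq:gap}
\max Z-\E Z\ge w_{\min}(\max Z-\min Z)\ge\eta B\omega=\omega/\eta .
\end{equation}

If $\omega<1$, nothing is truncated and $W=Z$. Now $e^t\ge1+t+\frac12\max(t,0)^2$ for all real $t$, and $Z$ takes its maximum with probability at least $\eta$. So by \eqref{eq:gap},
\[
\E\big[e^{W-\E Z}\big]\ge1+\frac\eta2\Big(\frac\omega\eta\Big)^2\ge1+2\omega^2\ge e^{\omega^2}.
\]

If $\omega=1$, we use that $\tau$ is odd, nondecreasing and $1$-Lipschitz. This gives $\tau(s)+\tau(t)=\tau(s)-\tau(-t)\le\max(s+t,0)$, that is, $Z\le\max(W,0)$. But $W=0$ on the edge $(a,b)$, so $\max Z\le\max W$. By \eqref{eq:gap} again,
\[
\E\big[e^{W-\E Z}\big]\ge\eta\,e^{\max W-\E Z}\ge\eta\,e^{1/\eta}\ge e .
\]
This proves \eqref{eq:goal} in both cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:operator}, Item 2]
Let $a,a'$ be independent samples from $\mu$, and write $p=h(a)$, $q=h(a')$ and $t=\tau(u(a)-u(a'))$. Exchanging $a$ and $a'$ exchanges $p$ and $q$ and negates $t$. Hence
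\[
\E[h^2(u-Su)]=\E\Big[p^2\Big(t-\frac{t^2}{2B^2}\Big)\Big]
=\frac12\E\Big[(p^2-q^2)t-\frac{(p^2+q^2)t^2}{2B^2}\Big].
\]
Put $s=(p+q)t$. As $p^2+q^2\ge(p+q)^2/2$, the expression in the last bracket is at most
\[
(p-q)s-\frac{s^2}{4B^2}\le B^2(p-q)^2 .
\]
Finally, $\frac12\E[(p-q)^2]=\Var h$.
\end{proof}

\end{document}
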